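\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\jp}[1]{\langle#1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}

\title{The critical exponent for nonlinear dissipative hyperbolic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study symmetric hyperbolic systems with viscosity or relaxation, under the Shizuta--Kawashima condition, with a source of order $|U|^{1+\alpha}$. In three space dimensions we prove that the critical power for this whole class is $\sqrt3$, which is larger than the Fujita power $5/3$. Above $\sqrt3$, small solutions are global for every system in the class, whatever the multiplicity and curvature of its characteristics. Below $\sqrt3$, blow-up occurs for every system with a diffusive mode and a curved wave, both excited by the source. This includes linearized compressible fluid dynamics and magnetohydrodynamics. In dimension $n$ the threshold solves $(n-1)\alpha^2+(n+1)\alpha=4$; we prove this for parabolic systems when $n=4,5$, and as a stability threshold for isotropic parabolic systems when $n\geq6$. The main new tool is a norm which measures concentration on hypersurfaces at all scales. We estimate the fundamental solution in this norm without diagonalizing the system.
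\end{abstract}

\maketitle

\section{Introduction}

We look for the critical exponent of the Cauchy problem
\begin{equation}\label{eq:CP}
\begin{cases}
U_t+\sum_{j=1}^nA_j\partial_jU+\mathcal D^*\mathcal DU=F(U),& x\in\R^n,\ t>0,\\
U(0,x)=U_0(x).
\end{cases}
\end{equation}
Here $U$ takes values in $\R^N$, the $A_j$ are constant real symmetric matrices, and $F(U)=O(|U|^{1+\alpha})$. The operator $\mathcal D=D_0+\sum_jD_j\partial_j$ has constant real matrix coefficients, possibly rectangular. We put $A(\xi)=\sum_j\xi_jA_j$ and $\mathcal E(\xi)=iA(\xi)+B(\xi)$, where $B(\xi)\geq0$ is the symbol of $\mathcal D^*\mathcal D$. Our standing assumption is
\begin{equation}\label{eq:SK}
|e^{-t\mathcal E(\xi)}|\leq C\exp\Big(-\frac{ct|\xi|^2}{1+|\xi|^2}\Big),\qquad t\geq0,\ \xi\in\R^n.
\end{equation}
For pure viscosity ($D_0=0$) or pure relaxation ($\mathcal D=D_0$), this is the Shizuta--Kawashima condition: for $\xi\neq0$, no eigenvector of $A(\xi)$ lies in $\ker B(\xi)$ (see \cite{SK,UKS}).

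The class contains the standard linearized models of dissipative continuum mechanics. It also contains the wave equation with frictional or strong damping: take $U=(u_t,\nabla u)$ and let $\mathcal D$ act also on the curl of the second component, which vanishes.

\subsection*{The scalar case}

For the heat equation the critical exponent is $\alpha=2/n$ \cite{Fu}. It is the same for waves with frictional damping \cite{TY}, whose solutions are asymptotically diffusive. The problem is harder when oscillations survive. D'Abbicco and Ebert \cite{DAE} solved it in low dimension for
\[ u_{tt}+(-\Delta)^\sigma u+(-\Delta)^\theta u_t=|u|^{1+\alpha},\qquad \sigma>1,\quad \sigma/2<\theta\leq\sigma, \]
by factoring the fundamental solution into a diffusive and an oscillating part. Their method needs a phase with nonsingular Hessian, and they left open the hyperbolic case $\sigma=1$. For $\sigma=\theta=1$ the critical power is now known to be $10/3$ if $n=2$ and $7/3$ if $n=3$. For radial data and $n\geq4$, Chen showed that it is the Strauss power; see \cite{Ch} for this result and for references to the previous two. These works rely on an explicit radial fundamental solution. For higher order scalar equations, under strict hyperbolicity and interlacing conditions, see \cite{DA}.

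\subsection*{The case of systems}

In \eqref{eq:CP} the matrices $A(\xi)$ and $B(\xi)$ need not commute, and the characteristic speeds may cross. The characteristic surfaces may have singular points and flat parts. Estimate \eqref{eq:SK} gives the decay rates of the heat equation in $L^q$ for $q\geq2$ (see \cite{UKS,BHN}), which is enough for sources that are at least quadratic. For $n\geq3$, however, the relevant powers are smaller than $2$. In $L^q$ with $q<2$ the heat rates fail, as Hoff and Zumbrun \cite{HZ} showed for the compressible Navier--Stokes equations. The $L^{2/(1+\alpha)}-L^2$ estimate alone leads to the sufficient condition $n\alpha(1+\alpha)>4$. To our knowledge, the critical exponent of the class was not known in any dimension $n\geq3$.

\subsection*{The result, in brief}

Let $\bar\alpha=\bar\alpha(n)$ be the positive root of
\begin{equation}\label{eq:crit}
(n-1)\alpha^2+(n+1)\alpha=4 .
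\end{equation}
Then $\bar\alpha=2/n$ for $n=1,2$, while $2/n<\bar\alpha<1$ for $n\geq3$. In particular,
\[ 1+\bar\alpha(3)=\sqrt3 . \]
We prove that $\bar\alpha$ is the critical exponent of the class in dimension three, and in higher dimension under the further assumptions of Section \ref{sec:results}.

The following heuristic explains \eqref{eq:crit}. Let $m(R)$ be the integral of the source up to time $R$. Waves spread this mass over a ball of radius $R$, so it acts like a point mass only at time $R^2$. By then it has produced a wave on a shell of radius $R^2$ and thickness $R$. Integrating the source over that shell gives
\[ m(R^2)\approx m(R)^{1+\alpha}R^{\frac12(n+3-(3n-1)\alpha)} . \]
So $m(R)$ grows like $R^\kappa$, where $2(1-\alpha)\kappa=n+3-(3n-1)\alpha$. A diffusive mode blows up if it receives a mass much larger than $R^{n-2/\alpha}$ in a ball of radius $R$. Equation \eqref{eq:crit} says that $\kappa=n-2/\alpha$. Our main task is to show that no system in the class has a worse mechanism.

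\subsection*{Plan of the paper}

The theorems are stated in Section \ref{sec:results}. The fundamental solution is decomposed in Section \ref{sec:loc} and estimated in Sections \ref{sec:low} and \ref{sec:high}. Sections \ref{sec:exist} and \ref{sec:blow} contain the proofs of existence and nonexistence. Section \ref{sec:iso} treats high dimensions. The appendix supplies the facts from tame geometry that we use.

\subsection*{Notation}

Throughout the paper $0<\alpha<1$, and
\[ p=1+\alpha,\qquad p'=\frac p\alpha,\qquad \nu=\frac1p-\frac12,\qquad 2\beta_0=\frac n{p'}-(n-1)\alpha\nu . \]
Since $4p\beta_0=(n-1)\alpha^2+(n+1)\alpha$, we have
\begin{equation}\label{eq:pbeta}
p\beta_0>1\iff\alpha>\bar\alpha .
\end{equation}
We write $f\lesssim g$ for $f\leq Cg$, and $\jp x=(1+|x|^2)^{1/2}$. Balls are denoted by $B(x,R)$ and $B_R=B(0,R)$. The constants $c,C>0$ may change from line to line. The letter $r$ runs over $1,2,4,8,\dots$

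\section{Results}\label{sec:results}

For the existence results we assume that $F\in\mathcal C^1(\R^N,\R^N)$ and
\begin{equation}\label{eq:F}
F(0)=0,\quad F'(0)=0,\quad |F'(U)-F'(V)|\leq C|U-V|^\alpha\quad\text{for }|U|,|V|\leq1 .
\end{equation}
This includes power nonlinearities of any order at least $1+\alpha$. We call the system \emph{parabolic} if $B(\xi)\geq c|\xi|^2$ for large $|\xi|$. We put $\mathcal H=H^{5/3}$ if $n=3$. If $n\geq4$ we put $\mathcal H=L^2\cap\mathcal C_0$, where $\mathcal C_0$ is the space of continuous functions vanishing at infinity.

\begin{theorem}\label{th:exist}
Let $3\leq n\leq6$ and assume \eqref{eq:SK}. If $n\geq4$, assume also that the system is parabolic. Let \eqref{eq:F} hold with $\alpha>\bar\alpha$, and fix $\beta$ with $1/p<\beta<\min\{1,\beta_0\}$. If
\[ \delta=\|\jp x^nU_0\|_{L^2}+\|U_0\|_{\mathcal H} \]
is small enough, then \eqref{eq:CP} has a unique solution $U\in\mathcal C([0,\infty),\mathcal H)$, and
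\[ \|U(t)\|_{L^\infty}\leq C\delta,\qquad \|U(t)\|_{L^2}\leq C\delta(1+t)^{-\beta}. \]
\end{theorem}

For nonexistence we take $F(U)=|U|^{1+\alpha}e$, with a fixed $e\in\R^N$. Let $P_0$ be the orthogonal projection onto $\ker D_0$, and let $A^0(\xi)$ be the restriction of $P_0A(\xi)$ to $\ker D_0$. Thus $A^0=A$ when there is no relaxation. We make two assumptions.
\begin{itemize}
\item[(D)] \emph{There is a diffusive mode.} There are $\ell\in\ker D_0$ and $\bar v\in\R^n$ such that $\ell\cdot e>0$ and $A^0(\xi)\ell=(\bar v\cdot\xi)\ell$ for all $\xi$.
\item[(W)] \emph{There is a curved wave.} On some nonempty open cone $\Gamma$, the matrix $A^0(\xi)$ has a smooth eigenvalue $\lambda(\xi)$ of constant multiplicity. Its Hessian has rank $n-1$, and its eigenspace is not orthogonal to $e$.
\end{itemize}

\begin{theorem}\label{th:blow}
Let $3\leq n\leq5$ and $F(U)=|U|^{1+\alpha}e$, with $0<\alpha<\bar\alpha$. Assume \textup{(D)} and \textup{(W)}. Let
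\begin{equation}\label{eq:data}
U_0\in L^1,\qquad U_0\neq0,\qquad \int U_0\,dx=m_0e\quad\text{with }m_0\geq0 .
\end{equation}
Then \eqref{eq:CP} has no global weak solution which is bounded on every strip $[0,T]\times\R^n$.
\end{theorem}

\begin{example}
Let $n=3$ and $U=(\varrho,v,h,\vartheta)$. Consider compressible magnetohydrodynamics, linearized at a constant magnetic field $\bar h$, with a heat source:
\begin{align*}
&\varrho_t+\dive v=0, && v_t+\nabla\varrho+\nabla\vartheta+\bar h\times\curl h=\Delta v,\\
&h_t-\curl(v\times\bar h)=\Delta h, && \vartheta_t+\dive v=\Delta\vartheta+|U|^{1+\alpha}.
\end{align*}
For $\bar h=0$ and $h=0$ this is the linearized Navier--Stokes--Fourier system. For $\xi\ne0$ the kernel of $B(\xi)$ is the $\varrho$-axis, which contains no eigenvector of $A(\xi)$. So \eqref{eq:SK} holds. The entropy $\vartheta-\varrho$ gives (D), and the fast magnetosonic speed gives (W). Hence the critical power is $\sqrt3$ for every $\bar h$.
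\end{example}

The same threshold governs stability in all higher dimensions if the system is \emph{isotropic}. By this we mean that $D_0=0$ and that the eigenvalues of $A(\xi)$ have the form $c_j|\xi|$, with constants $c_j$.

\begin{theorem}\label{th:iso}
Let $n\geq6$, and let the system be isotropic and parabolic.
\begin{enumerate}
\item[(i)] Theorem \ref{th:exist} holds with the weight $\jp x^n$ replaced by $e^{|x|}$.
\item[(ii)] Let $F(U)=|U|^{1+\alpha}e$, with $0<\alpha<\bar\alpha$. Assume \textup{(D)}, and assume \textup{(W)} for the largest eigenvalue, with $\Gamma=\R^n\setminus\{0\}$. Then there is $\eta>0$ such that no solution $U\in\mathcal C([0,\infty),L^2)$ with compactly supported data as in \eqref{eq:data} satisfies $|U|\leq\eta$ everywhere.
\end{enumerate}
\end{theorem}

\begin{remark}
We do not treat the case $\alpha=\bar\alpha$, nor general anisotropic systems in dimension $n\geq7$ near the threshold. Theorem \ref{th:iso}(ii) gives instability of the zero solution, which is weaker than blow-up. Parabolicity is used only to pass from $L^2$ to $L^\infty$. A system without (D) or (W) may have a smaller critical exponent, as the heat equation does.
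\end{remark}

\section{Localization at low and high frequencies}\label{sec:loc}

Let $K$ be the fundamental solution, so that $\hat K(t,\xi)=e^{-t\mathcal E(\xi)}$. We begin with a standard reduction (compare \cite{BHN}). Since $\mathcal E(0)=D_0^*D_0$, for small $\xi$ the Riesz projection $P(\xi)$ for the eigenvalues of $\mathcal E(\xi)$ near zero is smooth, and $P(0)=P_0$. Put $S=PP_0+(I-P)(I-P_0)$. Then $S(0)=I$ and
\[ S^{-1}\mathcal ES=\operatorname{diag}(E,E') \]
with respect to $\ker D_0$ and its orthogonal complement. The matrix $E'(0)$ is positive definite. Using $D_0P_0=0$, we find
\begin{equation}\label{eq:E}
E(\xi)=iA^0(\xi)+O(|\xi|^2),\qquad |e^{-tE(\xi)}|\leq Ce^{-ct|\xi|^2}.
\end{equation}
Fix $\varphi_0\in\mathcal C_c^\infty(B_1)$, equal to $1$ near the origin and with sufficiently small support. Define
\[ \hat K_0=\varphi_0G,\qquad G(t,\xi)=S\operatorname{diag}(e^{-tE},0)S^{-1},\qquad K_\infty=K-K_0 . \]
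By \eqref{eq:SK} and \eqref{eq:E}, and by Duhamel's formula for the derivatives of $e^{-tE}$,
\begin{equation}\label{eq:crude}
|\hat K_\infty(t,\xi)|\lesssim e^{-ct},\qquad |\partial_\xi^\gamma G(t,\xi)|\lesssim(1+t)^{|\gamma|}e^{-ct|\xi|^2}.
\end{equation}

Let $\psi(\xi)=\varphi_0(\xi)-\varphi_0(2\xi)$. Fix an even, nonnegative, nonzero $\phi\in\mathcal C_c^\infty(B_1)$, and put $\phi_r=r^{-n}\phi(\cdot/r)$. Since $\hat\phi>0$ on $B_1$, we may write
\begin{equation}\label{eq:dyadic}
K_0(t)*f=\sum_rH_r(t)*\phi_r*f,
\end{equation}
where
\[ H_r(t,x)=r^{-n}k_{r,t}(x/r),\qquad \hat k_{r,t}(\xi)=\frac{\psi(\xi)}{\hat\phi(\xi)}\,G(t,\xi/r). \]

The next observation is needed only in Sections \ref{sec:blow} and \ref{sec:iso}. Let $\lambda(\xi)$ be a smooth eigenvalue of $A^0(\xi)$ of constant multiplicity on an open cone. The matrix $E(\xi)/|\xi|$ is smooth in polar coordinates up to $|\xi|=0$. Take its Riesz projection around $i\lambda(\xi)/|\xi|$ and conjugate by $S$. For small $\xi$ in any closed subcone, this gives a projection $\Pi(\xi)$ commuting with $\mathcal E(\xi)$, such that
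\begin{equation}\label{eq:sheet}
\mathcal E(\xi)\Pi(\xi)=i\lambda(\xi)\Pi(\xi)+|\xi|^2J(\xi).
\end{equation}
Both $\Pi$ and $J$ are smooth in polar coordinates up to $|\xi|=0$. There $\Pi$ equals the orthogonal projection $\Pi^0$ onto the eigenspace of $\lambda$.

\section{Low frequencies estimates}\label{sec:low}

For $1\leq q\leq2$ and $R>0$, define the translation invariant norm
\begin{equation}\label{eq:norm}
\|f\|_{q,R}=\Big(\frac1{|B_R|}\int\|f\|_{L^q(B(x,R))}^2dx\Big)^{\frac12}=|B_R|^{-\frac12}\big\||f|^q*1_{B_R}\big\|_{L^{2/q}}^{1/q}.
\end{equation}
Young's inequality gives $\|f\|_{q,R}\leq\|f\|_{L^q}$, with equality if $q=2$. We say that a set has \emph{thickness} $L$ if, for every $R>0$, it meets each ball of radius $R$ in measure at most $LR^{n-1}$. If $f$ vanishes outside such a set, H\"older's inequality gives
\begin{equation}\label{eq:thin}
\|f\|_{q,R}\leq(LR^{n-1})^{\frac1q-\frac12}\|f\|_{L^2}.
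\end{equation}
This suggests the norms
\[ [f]=\sup_{R\geq1}R^{-(n-1)\nu}\|f\|_{p,R},\qquad \|f\|_X=[f^\sharp],\qquad f^\sharp(x)=\|f\|_{L^2(B(x,1))}. \]
By H\"older's inequality and Fubini's theorem,
\begin{equation}\label{eq:X}
[f]+\|f\|_{L^2}\lesssim\|f\|_X\leq\|f^\sharp\|_{L^p}\lesssim\|\jp x^sf\|_{L^2},\qquad s>n/2 .
\end{equation}
If $\hat f$ is supported in $B_1$, then $f^\sharp\lesssim\jp\cdot^{-n-1}*|f|$, and so $\|f\|_X\lesssim[f]$.

The next proposition is the heart of the paper. It holds in every dimension, with no information on the characteristics.

\begin{proposition}\label{pr:kernel}
For every $\eps>0$ there is $C_\eps$ such that
\[ \|k_{r,t}\|_{1,R}\leq C_\eps\,r^\eps R^{\frac{n-1}2}\qquad\text{for all } r\geq1,\ t\geq0,\ R>0 . \]
\end{proposition}

To avoid the eigenvalues of $A^0(\xi)$, we use a version of a formula of Nelson \cite{Ne}.

\begin{lemma}\label{le:Nelson}
Let $dz$ be the normalized measure on the unit sphere $\Sigma$ of $\mathbb C^d$. There is a matrix-valued polynomial $\mathcal Q$ such that, for every complex $d\times d$ matrix $Y$,
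\[ e^Y=\int_\Sigma e^{z^*Yz}\mathcal Q(z^*Yz,Y)\,dz . \]
\end{lemma}

\begin{proof}
First let $Y$ be Hermitian, and put $f(\zeta)=e^\zeta\operatorname{adj}(\zeta-Y)$. Then
\[ e^Y=\frac1{2\pi i}\oint\frac{f(\zeta)}{\det(\zeta-Y)}\,d\zeta \]
is the divided difference of $f$ at the eigenvalues of $Y$. In any orthonormal basis, $(|z_1|^2,\dots,|z_d|^2)$ is uniformly distributed on the simplex. The Hermite--Genocchi formula therefore gives
\[ e^Y=\frac1{(d-1)!}\int_\Sigma f^{(d-1)}(z^*Yz)\,dz . \]
Both sides are entire in the entries of $Y$, so the identity extends to all $Y$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:kernel}]
Write $k=k_{r,t}$ and $d=\dim\ker D_0$. We may assume $d\geq1$. Since $\|k\|_{L^2}\lesssim1$, the case $R\leq1$ follows from H\"older's inequality. Since $\eps$ is arbitrary, by \eqref{eq:thin} it is enough to find a set $\Omega$ of thickness $Cr^{(2d+1)\eps}$ such that
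\begin{equation}\label{eq:goal}
\|k\|_{L^1(\R^n\setminus\Omega)}\lesssim1 .
\end{equation}
By \eqref{eq:crude}, $\|k\|_{L^1}\lesssim\|\hat k\|_{H^n}\lesssim(1+t)^ne^{-ct/r^2}$. So we may take $\Omega=\emptyset$ if $t\geq C_1r^2\log(2r)$, with $C_1$ large. From now on $t\leq C_1r^2\log(2r)$.

\emph{Step 1: superposition of travelling bumps.} Put $\tau=t/r$. By \eqref{eq:E},
\[ -tE(\xi/r)=-i\tau A^0(\xi)+W(\xi), \]
where $W$ and all its derivatives are $O(\log(2r))$ on the support of $\psi$. Define the quadratic map $v:\mathbb C^d\to\R^n$ by $z^*A^0(\xi)z=v(z)\cdot\xi$. Lemma \ref{le:Nelson} gives
\begin{equation}\label{eq:rep}
\hat k(\xi)=\int_\Sigma e^{-i\tau v(z)\cdot\xi}\,\Psi(z,\xi)\,dz .
\end{equation}
The amplitude $\Psi$ is smooth on $\R^{2d}\times\R^n$ and vanishes for $\xi$ outside the support of $\psi$. For $|z|\leq1+\sqrt{2d}$ it satisfies
\[ |\partial_{z,\xi}^\gamma\Psi|\leq C_\gamma r^{C_0}. \]
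Here $C_0$ does not depend on $\gamma$, since each derivative of $e^{z^*Wz}$ costs only a logarithm. We also have $|\tau v(z)|\leq C_2r^2$ on $\Sigma$. Hence $|k(x)|\lesssim r^{C_0}|x|^{-M}$ for $|x|\geq2C_2r^2$ and any $M$. This region contributes $O(1)$ to \eqref{eq:goal}.

\emph{Step 2: polynomial amplitudes.} Fix a large even integer $M$. Cover $\Sigma$ by $O(r^{2d\eps})$ disjoint cubes $Q\subset\R^{2d}$ of side $r^{-\eps}$. On each cube, expand $\Psi$ in $z$ at the lower corner $z_Q$, with a remainder of order $M$. The remainder contributes $O(r^{C_0-\eps M})$ to $\|k\|_{L^\infty}$. For $|\gamma|<M$ put
\[ h_{Q,\gamma}(x)=\int_{\{z\in\Sigma\cap Q:\ \tau v_j(z)\leq x_j\text{ for all }j\}}(z-z_Q)^\gamma\,dz\in[0,1]. \]
Then $\partial_1\cdots\partial_nh_{Q,\gamma}$ is the image under $\tau v$ of the measure $1_Q(z-z_Q)^\gamma dz$. So the corresponding term in $k$ is
\begin{equation}\label{eq:term}
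\sum_{j=1}^n\partial_j^Mg*h_{Q,\gamma},\qquad
\hat g(\xi)=\frac{(i\xi_1)\cdots(i\xi_n)}{\sum_j(i\xi_j)^M}\,\frac{\partial_z^\gamma\Psi(z_Q,\xi)}{\gamma!}.
\end{equation}
As $\psi$ vanishes near the origin, every Schwartz seminorm of $g$ is $O(r^{C_0})$.

\emph{Step 3: the exceptional set.} Up to a constant factor, $h_{Q,\gamma}(x)$ is the $2d$-dimensional measure of the set
\[ \{(z,s):\ z\in\Sigma\cap Q,\ \ \tau v_j(z)\leq x_j\text{ for all }j,\ \ 0\leq s\leq(z-z_Q)^\gamma\}. \]
These sets form a semialgebraic family, with parameters $x$, $\tau$, $z_Q$ and the side of $Q$. Lemma \ref{le:tame} therefore provides closed sets $Z_{Q,\gamma}$, whose $\rho$-neighbourhoods have thickness $C\rho$, such that
\[ |\partial_j^Mh_{Q,\gamma}(x)|\leq C\dist(x,Z_{Q,\gamma})^{-M}. \]
The constants do not depend on $r$, $t$ or $Q$. Let $\Omega$ be the union of the $2r^\eps$-neighbourhoods of the sets $Z_{Q,\gamma}$. It has thickness $Cr^{(2d+1)\eps}$.

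Let $x\notin\Omega$. Split $g$ smoothly into a part supported in $B_{r^\eps}$ and a part vanishing on $B_{r^\eps/2}$. For the first part, move $\partial_j^M$ onto $h_{Q,\gamma}$ in \eqref{eq:term}. For the second, use $|h_{Q,\gamma}|\leq1$ and the rapid decay of $g$. Both contributions are $O(r^{C_0-\eps M})$. Summing over $Q$ and $\gamma$ gives
\[ |k(x)|\lesssim r^{C_0+2d\eps-\eps M}\leq r^{-2n},\qquad x\notin\Omega, \]
if $M$ is large enough. Integrating over $|x|\leq2C_2r^2$ proves \eqref{eq:goal}.
\end{proof}

\begin{proposition}\label{pr:low}
Let $0<\beta<\beta_0$. Then
\begin{equation}\label{eq:low1}
\|K_0(t)*f\|_X\lesssim(1+t)^{-\beta}\|f\|_{L^1}.
\end{equation}
If $p\geq\sqrt2$ and $|g|\leq|U|^p$, then
\begin{equation}\label{eq:low2}
\|K_0(t)*g\|_X\lesssim(1+t)^{-\beta}\|U\|_X^p .
\end{equation}
\end{proposition}

\begin{proof}
By Proposition \ref{pr:kernel} and Plancherel's theorem,
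\[ \|k_{r,t}*f\|_{1,R}\lesssim r^\eps R^{\frac{n-1}2}\|f\|_{L^1},\qquad \|k_{r,t}*f\|_{2,R}\lesssim e^{-ct/r^2}\|f\|_{L^2}. \]
Apply the Riesz--Thorin theorem for mixed norms \cite{BP} to $f\mapsto(k_{r,t}*f)(x+y)$, with values in $L^2_xL^q_y(B_R)$. For $q=p$, the first estimate enters with weight $2\nu\in(0,1)$. After rescaling we obtain
\[ \|H_r(t)*f\|_{p,R}\lesssim r^\eps(R/r)^{(n-1)\nu}e^{-ct/r^2}\|f\|_{L^p}, \]
and therefore
\begin{equation}\label{eq:Hr}
\|H_r(t)*f\|_X\lesssim r^{\eps-(n-1)\nu}e^{-ct/r^2}\|f\|_{L^p}.
\end{equation}

Next, $|\phi_r*g|\lesssim r^{-n}|U|^p*1_{B_r}$. By \eqref{eq:norm},
\[ \|\phi_r*g\|_{L^{2/p}}\lesssim r^{-n(1-p/2)}\|U\|_{p,r}^p,\qquad \|\phi_r*g\|_{L^\infty}\lesssim r^{-n}\|U\|_{p,2r}^p . \]
So for every $p\in(1,2)$ we have
\begin{equation}\label{eq:source}
\|\phi_r*g\|_{L^q}\lesssim r^{-\frac n{q'}+(n-1)p\nu}\|U\|_X^p,\qquad 2/p\leq q\leq\infty .
\end{equation}
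If $p\geq\sqrt2$ we may take $q=p$. Then \eqref{eq:dyadic} and \eqref{eq:Hr} give
\[ \|K_0(t)*g\|_X\lesssim\sum_rr^{\eps-2\beta_0}e^{-ct/r^2}\|U\|_X^p\lesssim(1+t)^{-\beta_0+\eps/2}\|U\|_X^p, \]
which proves \eqref{eq:low2}. The same sum proves \eqref{eq:low1}, because $\|\phi_r*f\|_{L^p}\lesssim r^{-n/p'}\|f\|_{L^1}$.
\end{proof}

\section{High frequencies estimates}\label{sec:high}

Let $c_A=\max_{|\omega|=1}|A(\omega)|$, in the operator norm.

\begin{lemma}\label{le:weight}
Let $\Theta\geq0$ be Lipschitz, with $|\nabla\Theta|\leq\rho$. If $U\in\mathcal C([0,T],L^2)$ solves \eqref{eq:CP} and $|F(U)|\leq\Lambda|U|$, then
\[ \|e^\Theta U(t)\|_{L^2}\leq e^{(c_A\rho+C\rho^2+\Lambda)t}\|e^\Theta U_0\|_{L^2}. \]
\end{lemma}

\begin{proof}
By truncation we may assume that $\Theta$ is bounded. For $F=0$ and smooth data,
\[ \frac12\frac d{dt}\|e^\Theta U\|_{L^2}^2\leq c_A\rho\|e^\Theta U\|_{L^2}^2-\|e^\Theta\mathcal DU\|_{L^2}^2+C\rho\|e^\Theta\mathcal DU\|_{L^2}\|e^\Theta U\|_{L^2}. \]
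This proves the linear case. The general case follows from Duhamel's formula and Gronwall's inequality.
\end{proof}

\begin{proposition}\label{pr:high}
We have $\|K_\infty(t)*f\|_X\lesssim e^{-ct}\|f\|_X$.
\end{proposition}

\begin{proof}
Consider operator norms from $L^2(B(y,1))$ to $L^2(B(x,1))$. For $K(t)$, Lemma \ref{le:weight} gives the bound $C\min\{1,e^{Ct-|x-y|}\}$. For $K_0(t)$, \eqref{eq:crude} gives $C_M(1+t)^M\jp{x-y}^{-M}$ for any $M$. Hence $K_\infty(t)$ satisfies this last bound too. It also satisfies the bound $Ce^{-ct}$. Taking the geometric mean, we obtain $Ce^{-ct}\jp{x-y}^{-n-1}$. Since $f=|B_1|^{-1}\int1_{B(y,1)}f\,dy$, it follows that
\[ (K_\infty(t)*f)^\sharp\lesssim e^{-ct}\jp\cdot^{-n-1}*f^\sharp . \]
We conclude by Minkowski's inequality.
\end{proof}

\section{Proof of the global existence result}\label{sec:exist}

With the norm $X$ at hand, the classical scheme of Strauss \cite{St} applies.

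\begin{proof}[Proof of Theorem \ref{th:exist}]
For $n\leq6$ we have $p>1+\bar\alpha(6)=(3+\sqrt{129})/10>\sqrt2$.

\emph{Step 1: the a priori estimate.} Let $U\in\mathcal C([0,T],L^2)$ be a solution with $|U|\leq\eta\leq1$. Then $|F(U)|\lesssim|U|^p\leq\eta^\alpha|U|$. By Lemma \ref{le:weight}, $\jp x^nU(t)$ is bounded in $L^2$ on $[0,T]$. By interpolation and \eqref{eq:X}, $U$ is continuous in $X$. Put
\[ \mathcal M(t)=\max_{0\leq s\leq t}(1+s)^\beta\|U(s)\|_X . \]
Duhamel's formula and Propositions \ref{pr:low} and \ref{pr:high} give
\begin{align*}
\|U(t)\|_X\lesssim{}&\delta(1+t)^{-\beta}+\mathcal M(t)^p\int_0^t(1+t-s)^{-\beta}(1+s)^{-p\beta}ds\\
&+\eta^\alpha\mathcal M(t)\int_0^te^{-c(t-s)}(1+s)^{-\beta}ds .
\end{align*}
We chose $\beta<1<p\beta$, which is possible by \eqref{eq:pbeta}. Hence
\begin{equation}\label{eq:boot}
\mathcal M(t)\leq C\big(\delta+\mathcal M(t)^p+\eta^\alpha\mathcal M(t)\big).
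\end{equation}
Fix $\eta$ small. Since $\mathcal M(0)\lesssim\delta$, continuity gives $\mathcal M(t)\leq C\delta$ if $\delta$ is small. In particular,
\begin{equation}\label{eq:L2}
\|U(t)\|_{L^2}\leq C\delta(1+t)^{-\beta},
\end{equation}
with $C$ independent of $T$.

\emph{Step 2: the case $n=3$.} For $|U|\leq1$ we have
\begin{equation}\label{eq:comp}
\|F(U)\|_{H^{5/3}}\lesssim\|U\|_{L^\infty}^\alpha\|U\|_{H^{5/3}}.
\end{equation}
To see this, put $\Delta_yU=U(\cdot+y)-U$. By \eqref{eq:F},
\[ |(\Delta_y+\Delta_{-y})F(U)|\lesssim\|U\|_{L^\infty}^\alpha|(\Delta_y+\Delta_{-y})U|+|\Delta_yU|^p+|\Delta_{-y}U|^p . \]
Now use the characterization of Besov spaces by differences. Since $5/3<p$, the last two terms contribute $\|U\|_{\dot B^{5/(3p)}_{2p,2p}}^p$. This is bounded by the right side of \eqref{eq:comp}, by H\"older's inequality on each Littlewood--Paley block.

For small data and a fixed short time, the Picard iterates are therefore bounded in $H^{5/3}$ and converge in $L^2$. By Duhamel's formula, the limit is continuous in $H^{5/3}$. As long as $|U|\leq\eta$, we use \eqref{eq:L2} for $|\xi|\leq1$ and \eqref{eq:SK} for $|\xi|\geq1$, and obtain
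\[ \|U(t)\|_{H^{5/3}}\lesssim\delta+\eta^\alpha\int_0^te^{-c(t-s)}\|U(s)\|_{H^{5/3}}ds . \]

\emph{Step 3: the parabolic case.} Here $\|K(t)\|_{L^1}\lesssim1$ for $0<t\leq1$, and $K(1)\in L^2$. Local existence in $\mathcal H$ follows by contraction. As long as $|U|\leq\eta$, Duhamel's formula on $[\max\{0,t-1\},t]$ and \eqref{eq:L2} give
\[ \|U(t)\|_{L^\infty}\lesssim\delta+\eta^\alpha\sup_{s\leq t}\|U(s)\|_{L^\infty}. \]

In both cases, if $\eta$ was chosen small enough, then $\|U(t)\|_{\mathcal H}\leq C\delta$. For small $\delta$ this implies $|U|\leq\eta/2$, so the solution continues for all time. Uniqueness among bounded solutions follows from Gronwall's inequality in $L^2$.
\end{proof}

\section{Proof of the nonexistence result}\label{sec:blow}

Step 1 below is the test function method \cite{MP}. Testing against an adjoint wave follows Yordanov and Zhang \cite{YZ}, and Chen \cite{Ch} used it to compare integrals of the source at two scales. Those arguments need a positive adjoint solution. We use an oscillating one, and exclude cancellation by rescaling the source along a sequence of P\'olya peaks.

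\begin{proof}[Proof of Theorem \ref{th:blow}]
Replacing $x$ by $x-\bar vt$, we may assume $\bar v=0$. Suppose that $U$ is a global solution. Put $L^*=-\partial_t-\sum_jA_j\partial_j+\mathcal D^*\mathcal D$. Then
\begin{equation}\label{eq:weak}
\iint|U|^pe\cdot\Phi\,dx\,dt+\int U_0\cdot\Phi(0,x)\,dx=\iint U\cdot L^*\Phi\,dx\,dt
\end{equation}
for all test functions which vanish for large $t$ and decay rapidly in $x$. Define
\[ \mu=|U|^pdx\,dt+m_0\delta_{(0,0)},\qquad Q_R=[0,R]\times\overline{B_R},\qquad m(R)=\mu(Q_R). \]
Since $U_0\neq0$, the measure $\mu$ is not zero.

\emph{Step 1: an upper bound from the diffusive mode.} By (D), the vectors $A_j\ell-D_0^*D_j\ell$ are orthogonal to $\ker D_0$. So they have the form $D_0^*D_0\ell_j$. Take
\[ \Phi=\zeta\ell+\sum_j(\partial_j\zeta)\ell_j,\qquad \zeta=(1-t/R^2)_+^{p'}\,e^{-\jp{x/R}} . \]
In $L^*\Phi$, the terms containing $\zeta$ and $\partial_j\zeta$ cancel. For large $R$ it follows that
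\[ e\cdot\Phi\geq c\zeta,\qquad |L^*\Phi|\lesssim R^{-2}\zeta^{1/p}e^{-\jp{x/R}/p'} . \]
By \eqref{eq:weak} and H\"older's inequality, $\mathcal I=\iint|U|^p\zeta$ satisfies $\mathcal I\lesssim1+R^{-2+(n+2)/p'}\mathcal I^{1/p}$. Hence $m(R)\lesssim1+R^{n-2/\alpha}$, and
\begin{equation}\label{eq:kappa}
0\leq\kappa:=\limsup_{R\to\infty}\frac{\log m(R)}{\log R}\leq\max\Big\{0,n-\frac2\alpha\Big\}<\bar\kappa .
\end{equation}
Here
\[ \bar\kappa:=n-\frac2{\bar\alpha}=\frac{(n-1)(1-\bar\alpha)}2\in\Big(0,\frac{n-1}2\Big). \]
For $n\leq5$ we have $\bar\alpha\geq1/2$, and so $\bar\kappa\leq1$.

\emph{Step 2: rescaling the source.} Fix $b\in(\kappa,\bar\kappa)$. Choose $R_j'\to\infty$ realizing the upper limit in \eqref{eq:kappa}. Since $R^{-b}m(R)\to0$, there is $R_j\geq R_j'$ at which $R^{-b}m(R)$ is at least half of its supremum over $[R_j',\infty)$. Then
\begin{equation}\label{eq:peak}
m(R_j)\geq R_j^{\kappa-o(1)},\qquad m(sR_j)\leq2s^bm(R_j)\quad\text{for }s\geq1 .
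\end{equation}
Let $\mu_j$ be the image of $\mu/m(R_j)$ under $(t,x)\mapsto(t,x)/R_j$. A subsequence converges vaguely to a measure $\mu_\infty\geq0$ on $\{t\geq0\}$. It satisfies $\mu_\infty(Q_1)\geq1$ and $\mu_\infty(Q_s)\lesssim s^b$ for $s\geq1$.

\emph{Step 3: the limit emits waves.} For $a\in\mathcal C_c^\infty(\Gamma)$ put
\[ w_a(t,x)=\int e^{i(x\cdot\xi-t\lambda(\xi))}a(\xi)\,d\xi . \]
The Hessian of $\lambda$ has rank $n-1$. By Littman's stationary phase estimate \cite{Li}, and by integration by parts where $|x|\geq Ct$,
\begin{equation}\label{eq:Littman}
|w_a|\lesssim(1+t+|x|)^{-\frac{n-1}2},\qquad |w_a|\lesssim\jp x^{-M}\ \text{ for }|x|\geq Ct .
\end{equation}
The constants are uniform for $a$ in bounded subsets of $\mathcal C_c^\infty(\Gamma)$. We claim that
\begin{equation}\label{eq:emit}
\iint w_a\,d\mu_\infty\neq0\qquad\text{for some }a\in\mathcal C_c^\infty(\Gamma).
\end{equation}
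Take a nonzero smooth function $\chi\geq0$ on the unit sphere, supported in $\Gamma$. Put
\[ a_k(\xi)=\psi(2^{-k}\xi)\,\chi(\xi/|\xi|)\,|\xi|^{1-n}e^{-|\xi|},\qquad k\in\mathbb Z . \]
By scaling in \eqref{eq:Littman}, the integral $\iint|w_{a_k}|\,d\mu_\infty$ is $O(2^{k(1-b)})$ for $k\leq0$, and it decays rapidly as $k\to+\infty$. Since $b<1$, we may integrate the series
\[ \sum_kw_{a_k}(t,x)=\int_{|\omega|=1}\frac{\chi(\omega)\,d\omega}{1+i(t\lambda(\omega)-x\cdot\omega)} \]
term by term. Its real part is positive everywhere. So \eqref{eq:emit} holds for some $a_k$.

\emph{Step 4: a lower bound from the curved wave.} Fix $a$ as in \eqref{eq:emit}. Let $R=R_j$ and $T=R^2$. By \eqref{eq:sheet}, the function
\[ V(t,x)=\int e^{i(x\cdot\xi-t\lambda(\xi))/R}\;e^{t|\xi|^2J(\xi/R)^*/T}\;\Pi(\xi/R)^*e\;\frac{a(\xi)\,d\xi}{|\Pi^0(\xi)e|^2} \]
solves $L^*V=0$. For $0\leq t\leq2T$ its amplitude is bounded in $\mathcal C_c^\infty(\Gamma)$. Hence $V(Rt,Rx)$ satisfies \eqref{eq:Littman} for $t\leq2R$. Moreover, $e\cdot V(Rt,Rx)\to w_a(t,x)$ locally uniformly as $j\to\infty$.

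In \eqref{eq:weak} take $\Phi=\chi_1(t/T)V$, where $\chi_1$ is smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. By \eqref{eq:data}, the left side equals $\iint e\cdot\Phi\,d\mu+o(1)$. After division by $m(R)$, it tends to $\iint w_a\,d\mu_\infty\neq0$. Indeed, the tails are uniformly small by \eqref{eq:peak} and \eqref{eq:Littman}, since $b<(n-1)/2$. So for large $j$,
\[ m(R)\lesssim\frac1T\int_T^{2T}\!\!\int|U||V|\,dx\,dt . \]
The region $|x|\geq2CT$ contributes $o(1)$, because $|V|\lesssim\jp{x/R}^{-M}$ there and $m$ grows polynomially. For $T\leq t\leq2T$ we have $\|V(t)\|_{L^2}\lesssim R^{n/2}$ and $\|V(t)\|_{L^\infty}\lesssim R^{-(n-1)/2}$. Hence $\|V(t)\|_{L^{p'}}\lesssim R^{n/p'-(n-1)\nu}$. H\"older's inequality now gives
\[ m(R)^p\lesssim R^{-2+n\alpha-(n-1)p\nu}\,m(C'R^2). \]
By \eqref{eq:kappa} and \eqref{eq:peak}, this implies
\begin{equation}\label{eq:final}
2(1-\alpha)\kappa\geq n+3-(3n-1)\alpha .
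\end{equation}
The right side is larger than its value at $\bar\alpha$, which is $2(1-\bar\alpha)\bar\kappa>0$. So $\kappa>0$, and \eqref{eq:kappa} gives $\kappa\leq n-2/\alpha$. Inserting this in \eqref{eq:final}, we find $(n-1)\alpha^2+(n+1)\alpha\geq4$. This contradicts $\alpha<\bar\alpha$.
\end{proof}

\section{Isotropic systems in high space dimension}\label{sec:iso}

\subsection{Proof of Theorem \ref{th:iso}(i)}

In Section \ref{sec:exist}, the condition $n\leq6$ was used only to ensure $p\geq\sqrt2$. So it is enough to prove \eqref{eq:boot} when $p<\sqrt2$. Put $q=2/p\in(p,2)$. Since $\alpha>2/n$, we have $(n-1)\alpha/2\geq1-\alpha\geq2\nu$. Applying H\"older's inequality separately for $R\leq L$ and $R\geq L$, we get
\begin{equation}\label{eq:star}
[w]\lesssim L^\nu\big(\|w\|_{L^2}+L^{-n\alpha/2}\|w\|_{L^q}\big),\qquad L>0 .
\end{equation}

Apply Lemma \ref{le:weight} with $\Theta=|x|$. For large $C_1$, the part of $F(U(s))$ in $|x|>C_1(1+s)$ has $L^1$ norm $O(\delta e^{-s})$. It is handled by \eqref{eq:low1}. Let $g(s)$ be the remaining part.

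Fix $r$ and put $f=\phi_r*g$. Define $s_0=0$ and $s_{k+1}=s_k+l_k$, where $l_k=\min\{r^2,1+s_k\}$. For one nonempty interval $I=[s_k,s_{k+1}]\cap[0,t]$, write $l=l_k$ and $\tau=t-\max I$. We claim that
\begin{equation}\label{eq:claim}
\Big[\int_IH_r(t-s)*f(s)\,ds\Big]\lesssim r^{\eps+\nu-n\alpha/2}\,e^{-c\tau/r^2}\,l\,\sup_I\|f(s)\|_{L^q}.
\end{equation}
Assume this for the moment. By \eqref{eq:source}, the right side is at most
\[ Cr^{\eps-2\beta_0}e^{-c\tau/r^2}l_k(1+s_k)^{-p\beta}\mathcal M(t)^p . \]
For $t\leq1$ there is one interval, and the sum over $r$ is $O(\mathcal M(t)^p)$. For $t\geq1$, the bound for the last interval is at most a multiple of the preceding one. Summing over $k$ and $r$ then gives
\[ C\mathcal M(t)^p\int_0^t(1+t-s)^{-\beta}(1+s)^{-p\beta}ds, \]
and \eqref{eq:boot} follows as before.

To prove \eqref{eq:claim}, apply \eqref{eq:sheet} to each eigenvalue $c_j|\xi|$, taking the support of $\varphi_0$ small enough. This writes $H_r(s)$ as a finite sum of kernels $H(s)$ with symbols $e^{-ic_js|\xi|}a_s(r\xi)$. The amplitudes $a_s$ are supported in a fixed annulus. By \eqref{eq:SK} and Duhamel's formula, they are $O(e^{-cs/r^2})$ together with all their derivatives. The standard stationary phase bound for the wave equation gives
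\begin{equation}\label{eq:shell}
|H(s,x)|\lesssim r^{-n}e^{-cs/r^2}\Big(1+\frac{|c_j|s}r\Big)^{-\frac{n-1}2}\Big(1+\frac{||x|-|c_j|s|}r\Big)^{-M}.
\end{equation}
For any kernel with $\|H(s)\|_{L^1}+r^n\|H(s)\|_{L^\infty}\lesssim e^{-cs/r^2}$, the claim follows from Young's inequality and \eqref{eq:star} with $L=r$. This covers the case $c_j=0$ and the case $\tau\geq r^{2+\eps}$. It also covers the part of $H$ outside the shell $||x|-|c_j|s|\leq r^{1+\eps}$, for which we even gain any power of $r$.

So let $c_j\neq0$ and $\tau\leq r^{2+\eps}$, and let $w$ be the contribution of the shell. By stationary phase and interpolation, the operator $H(t-s')^*H(t-s)$ maps $L^q$ to $L^{q'}$ with norm at most
\[ Ce^{-c\tau/r^2}r^{-n\alpha}\big(1+|s-s'|/r\big)^{-(n-1)\alpha/2},\qquad s,s'\in I . \]
We may weaken the last exponent to $-2\nu$. Expand the square of the $L^2$ norm and apply Young's inequality in time, noting that $\nu q'=1/p<1$. With $L=\max\{r,l\}$, this gives
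\begin{equation}\label{eq:TT}
\|w\|_{L^2}\lesssim e^{-c\tau/r^2}r^{-n\alpha/2}(r/L)^\nu\,l^{1/q'}\|f\|_{L^q(I\times\R^n)}.
\end{equation}
More precisely, it gives this bound for the full kernel, and the part outside the shell satisfies it too.

If $l<r^2$, then $f$ is supported in $|x|\leq CL$. So $w$ is supported in a spherical shell of thickness $CLr^\eps$, and \eqref{eq:claim} follows from \eqref{eq:thin} and \eqref{eq:TT}.

If $l=r^2$, cut $f$ along a grid of cubes $Q$ of side $L'=r^{2+\eps}$. Each corresponding piece $w_Q$ is supported in a fixed dilate of $Q$. Hence
\[ \|w\|_{L^2}+(L')^{-n\alpha/2}\|w\|_{L^q}\lesssim\Big(\sum_Q\|w_Q\|_{L^2}^q\Big)^{1/q}. \]
Apply \eqref{eq:TT} to each piece, and then \eqref{eq:star} with $L'$. This proves \eqref{eq:claim}. \qed

\subsection{Proof of Theorem \ref{th:iso}(ii)}

In Section \ref{sec:blow}, the condition $n\leq5$ was used only to prove \eqref{eq:emit}. We give another proof of \eqref{eq:emit}, assuming $|U|\leq\eta$. Now $\lambda(\xi)=c_A|\xi|$ and $\bar v=0$. Put
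\[ a_k(\xi)=\psi(2^{-k}\xi)|\xi|^{\bar\kappa-n},\qquad w=\sum_{k\in\mathbb Z}w_{a_k}. \]
Since $0<\bar\kappa<(n-1)/2$, scaling in \eqref{eq:Littman} gives $\sum_k|w_{a_k}|\lesssim(t+|x|)^{-\bar\kappa}$. The series converges locally uniformly away from the origin. So $w$ is continuous there, and it is homogeneous of degree $-\bar\kappa$. For $|x|<c_At$, integration in $|\xi|$ gives
\[ e^{i\pi\bar\kappa/2}w(t,x)=C\int_{|\omega|=1}(c_At-x\cdot\omega)^{-\bar\kappa}d\omega\geq ct^{-\bar\kappa}. \]
By continuity and homogeneity, there is $c'>c_A$ such that $\operatorname{Re}(e^{i\pi\bar\kappa/2}w)>0$ for $|x|\leq c't$, $t>0$.

Apply Lemma \ref{le:weight} with $\Theta=\rho|x|$ and $\rho=\eta^{\alpha/2}$. It gives
\[ \|e^{\rho|x|}U(t)\|_{L^2}\lesssim e^{\rho(c_A+C\rho)t}. \]
Choose $\eta$ so small that $c_A+C\rho<c'$. By H\"older's inequality, $\mu$ has finite mass in $\{|x|>c't\}$. Hence $\mu_\infty$ is supported in $\{|x|\leq c't\}$, and
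\[ \iint w(t+1,x)\,d\mu_\infty\neq0 . \]
The series may be integrated term by term, because $b<\bar\kappa$. So \eqref{eq:emit} holds with $a=e^{-ic_A|\xi|}a_k$ for some $k$. Step 4 of Section \ref{sec:blow} then gives a contradiction. \qed

\appendix

\section{Volumes of semialgebraic sets}

Here \emph{definable} means definable in the structure $\R_{\mathrm{an},\exp}$, which is o-minimal \cite{DMM}. We use the following published facts. The first follows from \cite{CLR}; for the others see \cite{vdD}.
\begin{itemize}
\item In a semialgebraic family of bounded sets of dimension at most $k$, the $k$-dimensional Hausdorff measure is a definable function of the parameters.
\item For each $k$, a definable function on $\R^n$ is $\mathcal C^k$ outside a closed definable null set. The boundary of a definable subset of $\R^n$ is null.
\item The members of a definable family of sets have a uniformly bounded number of connected components.
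\end{itemize}
The next lemma uses classical arguments of Vitushkin, Yomdin and Gromov; see \cite{YC}.

\begin{lemma}\label{le:tame}
Let $h_y:\R^n\to[-1,1]$ be a definable family of functions, and let $M\geq1$ be an integer. There are closed sets $Z_y$ and a constant $C$, independent of $y$, such that:
\begin{enumerate}
\item[(a)] $h_y$ is $\mathcal C^M$ outside $Z_y$, and $|\partial_j^Mh_y(x)|\leq C\dist(x,Z_y)^{-M}$ for $j=1,\dots,n$;
\item[(b)] for every $\rho>0$, the $\rho$-neighbourhood of $Z_y$ has thickness $C\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the points near which $h_y$ is $\mathcal C^{M+1}$ and each of the functions $\partial_j^Mh_y$, $\partial_j^{M+1}h_y$ has constant sign, possibly zero. Let $Z_y$ be the complement of this set. The sets $Z_y$ are closed and null, and they form a definable family.

(a) Let $0<\rho<\dist(x,Z_y)$. On the segment with centre $x$, half-length $\rho$ and direction $x_j$, the function $\partial_j^Mh_y$ is monotone and has constant sign. On one half of the segment its modulus is therefore at least $|\partial_j^Mh_y(x)|$. Taking the $M$-th difference of $h_y$ with step $\rho/M$ on that half, we get $(\rho/M)^M|\partial_j^Mh_y(x)|\leq2^M$.

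(b) Consider a ball of radius $R$. The case $R\leq\rho$ is trivial, so let $R>\rho$. Choose a grid of side $\rho$ with no vertex in $Z_y$. For each closed cube meeting $Z_y$, take a face of least dimension $k$ which meets $Z_y$; this may be the cube itself. Then $k\geq1$, and the relative boundary of the face misses $Z_y$. So the face contains a whole component of the intersection of $Z_y$ with the $k$-plane that it spans. The number of such components is bounded, uniformly in $y$ and in the plane. Only $O((R/\rho)^{n-k})$ grid planes of dimension $k$ pass within distance $C\rho$ of the ball. Thus $O((R/\rho)^{n-1})$ cubes near the ball meet $Z_y$, which proves (b).
\end{proof}

\begin{thebibliography}{99}
\bibitem{BP} A. Benedek, R. Panzone, The spaces $L^P$, with mixed norm, Duke Math. J. 28 (1961), 301--324.
\bibitem{BHN} S. Bianchini, B. Hanouzet, R. Natalini, Asymptotic behavior of smooth solutions for partially dissipative hyperbolic systems with a convex entropy, Comm. Pure Appl. Math. 60 (2007), 1559--1622.
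\bibitem{Ch} W. Chen, The Strauss exponent for strongly damped waves: the radial case, arXiv:2612.12667.
\bibitem{CLR} G. Comte, J.-M. Lion, J.-P. Rolin, Nature log-analytique du volume des sous-analytiques, Illinois J. Math. 44 (2000), 884--888.
\bibitem{DA} M. D'Abbicco, Asymptotics of higher order hyperbolic equations with one or two dissipative lower order terms, arXiv:2109.14067.
\bibitem{DAE} M. D'Abbicco, M. R. Ebert, The critical exponent for nonlinear damped $\sigma$-evolution equations, arXiv:2005.10946.
\bibitem{vdD} L. van den Dries, \emph{Tame Topology and O-minimal Structures}, Cambridge University Press, 1998.
\bibitem{DMM} L. van den Dries, A. Macintyre, D. Marker, The elementary theory of restricted analytic fields with exponentiation, Ann. of Math. 140 (1994), 183--205.
\bibitem{Fu} H. Fujita, On the blowing up of solutions of the Cauchy problem for $u_t=\Delta u+u^{1+\alpha}$, J. Fac. Sci. Univ. Tokyo Sect. I 13 (1966), 109--124.
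\bibitem{HZ} D. Hoff, K. Zumbrun, Multi-dimensional diffusion waves for the Navier--Stokes equations of compressible flow, Indiana Univ. Math. J. 44 (1995), 603--676.
\bibitem{Li} W. Littman, Fourier transforms of surface-carried measures and differentiability of surface averages, Bull. Amer. Math. Soc. 69 (1963), 766--770.
\bibitem{MP} E. Mitidieri, S. I. Pohozaev, A priori estimates and blow-up of solutions to nonlinear partial differential equations and inequalities, Proc. Steklov Inst. Math. 234 (2001).
\bibitem{Ne} E. Nelson, Operants: a functional calculus for non-commuting operators, in \emph{Functional Analysis and Related Fields}, Springer, 1970, 172--187.
\bibitem{SK} Y. Shizuta, S. Kawashima, Systems of equations of hyperbolic-parabolic type with applications to the discrete Boltzmann equation, Hokkaido Math. J. 14 (1985), 249--275.
\bibitem{St} W. A. Strauss, Nonlinear scattering theory at low energy, J. Funct. Anal. 41 (1981), 110--133.
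\bibitem{TY} G. Todorova, B. Yordanov, Critical exponent for a nonlinear wave equation with damping, J. Differential Equations 174 (2001), 464--489.
\bibitem{UKS} T. Umeda, S. Kawashima, Y. Shizuta, On the decay of solutions to the linearized equations of electro-magneto-fluid dynamics, Japan J. Appl. Math. 1 (1984), 435--457.
\bibitem{YC} Y. Yomdin, G. Comte, \emph{Tame Geometry with Application in Smooth Analysis}, Lecture Notes in Math. 1834, Springer, 2004.
\bibitem{YZ} B. Yordanov, Q. S. Zhang, Finite time blow up for critical wave equations in high dimensions, J. Funct. Anal. 231 (2006), 361--374.
\end{thebibliography}

\end{document}
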